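\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{claim}{Claim}[section]
\newcommand{\ex}{\mathrm{ex}}
\newcommand{\KK}{K_{2,t}^{(r)}}

\title{The Sharp Constant in the Hypergraph Bipartite Tur\'an Problem\\ for Odd Uniformity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The $r$-graph $\KK$ consists of two vertices $a,b$, pairwise disjoint $(r-1)$-sets $S_1,\dots,S_t$ avoiding them, and the $2t$ edges $S_i\cup\{a\}$ and $S_i\cup\{b\}$. Its Tur\'an number has order $n^{r-1}$, and the problem of determining how it depends on $t$ goes back to Mubayi and Verstra\"ete. Brada\v{c}, Gishboliner, Janzer and Sudakov proved an upper bound linear in $t$. This has the right order for $r=3$ and for even $r$, which leaves the odd uniformities $r\ge5$. We solve the problem asymptotically for all of these, including the leading constant: for odd $r\geq 5$ and $n$ sufficiently large in terms of $t$,
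\[
\ex(n,\KK)=(1+o(1))\sqrt{(r-1)(r-2)\,t}\,\binom{n}{r-1},
\]
where $o(1)\to0$ as $t\to\infty$.
\end{abstract}

\section{Introduction}

An \emph{$r$-graph} $H$ on a vertex set $V$ is a family of $r$-subsets of $V$, called edges, and $|H|$ is the number of edges. We write $[m]=\{1,\dots,m\}$. Given an $r$-graph $F$, we say that $H$ is \emph{$F$-free} if it contains no copy of $F$. The \emph{Tur\'an number} $\ex(n,F)$ is the largest size of an $F$-free $r$-graph on $n$ vertices. For $t\ge2$, let $\KK$ be the $r$-graph with edges
\[
S_i\cup\{a\},\quad S_i\cup\{b\}\qquad (i\in[t]),
\]
where $a\ne b$ and $S_1,\dots,S_t$ are pairwise disjoint $(r-1)$-sets containing neither $a$ nor $b$.

In 1977, Erd\H{o}s \cite{Erdos} asked for the largest size $f_r(n)$ of an $n$-vertex $r$-graph in which different pairs of disjoint edges have different unions. Such an $r$-graph is $K_{2,2}^{(r)}$-free, and for $r=3$ the two conditions are equivalent. F\"uredi \cite{Furedi} showed that $f_r(n)=\Theta(n^{r-1})$ for $r\ge3$. His conjectures on the sharp bounds were recently proved by Huang, Ma and Yang \cite{HMY} for $r\ge4$ and by Zhang \cite{Zhang} for $r=3$.

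Mubayi and Verstra\"ete \cite{MV} initiated the study of $\ex(n,\KK)$ for general $t$ and asked how it grows with $t$. For $r=3$ they proved the upper bound $t^4\binom n2$ and, for infinitely many $n$, the lower bound $\frac{2t-1}{3}\binom n2$. Ergemlidze, Jiang and Methuku \cite{EJM} improved the upper bound to $O(n^2t\log t)$. Brada\v{c}, Gishboliner, Janzer and Sudakov then removed the logarithm and treated all uniformities.

\begin{theorem}[\cite{BGJS}]\label{known}
Fix $r\ge3$. Then $\ex(n,\KK)=O_r(t\,n^{r-1})$. If $r$ is even, this is the correct order of magnitude when $t$ is large and $n$ is large in terms of $t$.
\end{theorem}

Thus the dependence on $t$ is linear for $r=3$ and for even $r$. For odd $r\ge5$ it is not determined by these results, and we know of no published improvement of the upper bound. Results in \cite{BGJS} on the analogous hypergraphs $K^{(r)}_{s,t}$ with $s\ge3$ already suggested that the parity of $r$ might matter.

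In this paper we settle the odd case, with the sharp constant. As usual, $\alpha\ll\beta$ means that $\alpha$ is sufficiently small in terms of $\beta$, and the constants in a hierarchy are chosen from right to left. Our main results are the following.

\begin{theorem}\label{upper}
Let $r\ge5$ be odd and let $t\ge2$. Then, as $n\to\infty$,
\[
\ex(n,\KK)\le\left(\frac12+\sqrt{(r-1)(r-2)(t-1)+\frac14}+o(1)\right)\binom n{r-1}.
\]
\end{theorem}

\begin{theorem}\label{lower}
Let $r\ge5$ be odd and let $1/n\ll1/t\ll\varepsilon,1/r$. Then
\[
\ex(n,\KK)\ge(1-\varepsilon)\sqrt{(r-1)(r-2)\,t}\,\binom n{r-1}.
\]
\end{theorem}

Consequently, both the lower and the upper limit of $\ex(n,\KK)/\binom n{r-1}$ as $n\to\infty$ are asymptotic to $\sqrt{(r-1)(r-2)t}$ as $t\to\infty$. In particular, the linear bound in Theorem \ref{known} has the wrong order for every odd $r\ge5$. We do not determine these limits for an individual value of $t$.

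The idea of the upper bound is as follows. Discard a small number of edges, and set aside the edges having a private $(r-1)$-subset. Then each vertex of an edge has a \emph{partner} in that edge, which controls all the ways of replacing the vertex. When $r$ is odd, the partner map cannot be an involution, so there is a chain $x\to y\to z$ of three distinct vertices. Counting these chains gives Theorem \ref{upper}. For Theorem \ref{lower} we build a random $r$-graph whose edges consist of one such chain and $(r-3)/2$ pairs. The pairs play the same role as in the construction of \cite{BGJS} for even $r$.

Section 2 contains notation and three lemmas. Theorems \ref{upper} and \ref{lower} are proved in Sections 3 and 4, respectively.

\section{Preliminaries}

Let $H$ be an $r$-graph on an $n$-set $V$. For $A\subseteq V$, the \emph{degree} $d_H(A)$ is the number of edges containing $A$, so $d_H(\emptyset)=|H|$. We abbreviate $A\cup\{v\}$ and $A\setminus\{v\}$ to $A+v$ and $A-v$, and we omit braces around small sets. For an $(r-1)$-set $S$, let $N_H(S)=\{v:S+v\in H\}$. The \emph{shadow} $\partial H$ is the family of $(r-1)$-sets of positive degree. The \emph{common link} of distinct vertices $a,b$ is
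\[
H(a,b)=\{S: a,b\in N_H(S)\}.
\]
Subscripts are dropped when there is no ambiguity.

The $r$-graph $H$ is $\KK$-free if and only if no common link has $t$ pairwise disjoint members. In that case, let $C(a,b)$ be the union of a maximal family of pairwise disjoint members of $H(a,b)$. Then
\begin{equation}\label{cover}
|C(a,b)|<rt,\qquad\text{and every member of $H(a,b)$ meets $C(a,b)$.}
\end{equation}

Our first lemma says that large degrees are rare once there are no private $(r-1)$-sets. The inequalities \eqref{regular} in its proof are pointwise forms of the basic Shannon inequalities.

\begin{lemma}\label{bounded}
For all $r\ge5$, $t\ge2$ and $\varepsilon>0$ there is a constant $L$ with the following property. Let $H$ be a $\KK$-free $r$-graph on $n$ vertices such that $|H|\ge\varepsilon n^{r-1}$ and no $(r-1)$-set has degree exactly $1$. Then at most $\varepsilon|H|$ edges contain an $(r-1)$-set of degree greater than $L$.
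\end{lemma}

\begin{proof}
Let $\theta\ll\varepsilon,1/r,1/t$, and put $w(A)=d(A)n^{|A|}/|H|$. Then $w(\emptyset)=1$, and $d(S)\ge\varepsilon w(S)$ for every $(r-1)$-set $S$. Call an edge $T$ \emph{regular} if
\begin{equation}\label{regular}
w(A+v)\ge\theta w(A)\qquad\text{and}\qquad w(A\cup B)\,w(A\cap B)\ge\theta w(A)w(B)
\end{equation}
for all $A,B\subseteq T$ and $v\in T\setminus A$. The first inequality fails for at most
\[
\sum_A\sum_v\frac{\theta d(A)}n\le2^r\theta|H|
\]
edges. The second fails for at most
\[
\sum_{X:\,d(X)>0}\ \sum_{A,B\supseteq X}\frac{\theta d(A)d(B)}{d(X)}\le4^r\theta\sum_Xd(X)=8^r\theta|H|
\]
edges.

A \emph{switch} is a triple $(S,v,v')$ with $v,v'$ distinct vertices of $N(S)$. Its \emph{mass} is $1/d(S)$. It is \emph{good} if some $c\in S$ satisfies
\begin{equation}\label{good}
w(vc)\ge\theta\,d(S)\,w(v)\,w(v'),
\end{equation}
and \emph{bad} otherwise. By \eqref{cover}, a bad switch $(S,v,v')$ has a vertex $c\in S\cap C(v,v')$. Since \eqref{good} fails, its mass is less than
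\[
\frac{\theta\, d(v)d(v')}{|H|\,d(vc)}.
\]
For given $v,v',c$ there are at most $d(vc)$ choices of $S$. Hence the bad switches have total mass at most
\[
\sum_{v,v'}rt\cdot\frac{\theta d(v)d(v')}{|H|}\le r^3t\theta|H|.
\]

Call an edge $T$ \emph{normal} if it is regular and, for each $v\in T$, there is a good switch $(T-v,v,v')$. Call $T$ \emph{typical} if it is normal and, for each $v\in T$, there is a good switch $(T-v,v',v)$ such that $T-v+v'$ is normal.

Since $d(T-v)\ge2$, the switches $(T-v,v,v')$ with $T$ and $v$ fixed have total mass between $1/2$ and $1$. It follows that only $O_{r,t}(\theta|H|)$ edges are not normal. Therefore the switches $(S,v',v)$ that are bad, or for which $S+v'$ is not normal, have total mass $O_{r,t}(\theta|H|)$. By the same reasoning, only $O_{r,t}(\theta|H|)\le\varepsilon|H|$ edges are not typical.

It remains to bound the degrees of the $(r-1)$-subsets of a typical edge. Write $\alpha\gtrsim\beta$ if $\alpha\ge c_0\beta$ for a positive constant $c_0$ depending only on $r,\varepsilon,\theta$. For an edge $T$, let $\Delta(T)=\max_{v\in T}w(T-v)$. If $T$ is regular, then
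\begin{equation}\label{mono}
\Delta(T)\gtrsim w(B)\gtrsim w(A)\gtrsim1\qquad\text{whenever }A\subseteq B\subsetneq T.
\end{equation}

\begin{claim}\label{centre}
Let $T$ be normal. Then $\Delta(T)\gtrsim d(T-v)$ for every $v\in T$. Moreover, there is a set $X\subseteq T$ with $|X|\le1$ and $w(X)\gtrsim\Delta(T)$.
\end{claim}

\begin{proof}
By \eqref{good} and \eqref{mono}, each $v\in T$ lies in a pair $P_v\subseteq T$ with
\[
\Delta(T)\gtrsim w(P_v)\gtrsim d(T-v)\gtrsim w(T-v).
\]
This proves the first assertion. Choose $v$ with $w(T-v)=\Delta(T)$, and choose $u\in T\setminus P_v$. Then
\[
w(P_u)\gtrsim w(T-u)\gtrsim w(P_v)\gtrsim\Delta(T).
\]
As $r\ge5$, the set $P_u\cup P_v$ is a proper subset of $T$. So $X=P_u\cap P_v$ satisfies
\[
\Delta(T)\,w(X)\gtrsim w(P_u\cup P_v)\,w(X)\gtrsim w(P_u)w(P_v)\gtrsim\Delta(T)^2.
\]
Finally, $|X|\le1$ because $P_u\ne P_v$.
\end{proof}

Now let $T$ be typical. By Claim \ref{centre}, it suffices to show that $1\gtrsim\Delta(T)$. Let $X$ be the set given by the claim. If $X=\emptyset$ we are done, so let $X=\{v\}$ and $S=T-v$. Take a good switch $(S,v',v)$ such that $T'=S+v'$ is normal. By \eqref{good} and \eqref{mono},
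\begin{equation}\label{compare}
\Delta(T')\gtrsim w(v')w(v)\gtrsim w(v')\Delta(T)\gtrsim\Delta(T).
\end{equation}
Let $X'$ be the set given by Claim \ref{centre} for $T'$. If $X'=\{v'\}$, then \eqref{compare} gives $\Delta(T')\gtrsim\Delta(T')\Delta(T)$. Otherwise $X'\subseteq S$, and the regularity of $T$ gives
\[
\Delta(T)\gtrsim w(X'+v)\gtrsim w(X')w(v)\gtrsim\Delta(T')\Delta(T)\gtrsim\Delta(T)^2.
\]
In both cases $1\gtrsim\Delta(T)$.
\end{proof}

If all $(r-1)$-sets have degree at most $L$, then
\begin{equation}\label{degrees}
d(A)\le Ln^{r-1-|A|}\qquad\text{whenever }|A|\le r-1.
\end{equation}
In this situation the set $C(a,b)$ can be replaced by a set of size $t-1$, at a small cost. The proof is a standard use of sunflower kernels, in the manner of Deza, Erd\H{o}s and Frankl \cite{DEF}.

\begin{lemma}\label{kernel}
Let $r\ge4$, and let $H$ be a $\KK$-free $r$-graph on $n$ vertices in which every $(r-1)$-set has degree at most $L$. For each pair $\{a,b\}$ there is a set $K(a,b)\subseteq V\setminus\{a,b\}$ of size at most $t-1$ that meets all but at most $r^3t^2Ln^{r-4}$ members of $H(a,b)$.
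\end{lemma}

\begin{proof}
Let $K(a,b)$ be the set of vertices $c$ for which $H(a,b)$ has $rt$ members pairwise intersecting exactly in $\{c\}$. Suppose that $c_1,\dots,c_t$ are distinct vertices of $K(a,b)$. For $i=1,\dots,t$ in turn, choose a member containing $c_i$ that avoids the members already chosen and all $c_j$ with $j>i$. This is possible because fewer than $rt$ vertices have to be avoided and $c_i$ is not among them. We obtain $t$ disjoint members, a contradiction.

Now let $S\in H(a,b)$ avoid $K(a,b)$, and take $c\in S\cap C(a,b)$. Fix, for this $c$, a maximal family of members of $H(a,b)$ that contain $c$ and are otherwise disjoint. It has fewer than $rt$ members, and $S$ contains a vertex $c'\ne c$ of its union. There are at most $rt\cdot r^2t$ choices of $(c,c')$. By \eqref{degrees}, each triple $\{a,c,c'\}$ lies in at most $Ln^{r-4}$ edges.
\end{proof}

We also use the Chernoff bound in the following form.

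\begin{lemma}\label{chernoff}
If $X$ is a sum of independent indicator variables with $\mathbb EX\le\mu$, then $\mathbb P(X\ge(1+\delta)\mu)\le e^{-\delta^2\mu/3}$ for $0<\delta\le1$.
\end{lemma}

From now on, $Q=(r-1)(r-2)$.

\section{The upper bound}

\begin{proof}[Proof of Theorem \ref{upper}]
Let $1/n\ll1/M\ll1/L\ll\varepsilon,1/r,1/t$, and let $H$ be a $\KK$-free $r$-graph on $n$ vertices.

As long as some $(r-1)$-set has degree exactly $1$, delete the edge containing it. Let $H_0$ be the set of deleted edges and let $H_1=H\setminus H_0$. Each deletion removes at least one set from the shadow, so
\begin{equation}\label{shadow}
|H_0|+|\partial H_1|\le\binom n{r-1}.
\end{equation}
If $|H_1|<\varepsilon n^{r-1}$, let $H_2=\emptyset$. Otherwise, let $H_2$ consist of the edges of $H_1$ all of whose $(r-1)$-subsets have degree at most $L$ in $H_1$. By Lemma \ref{bounded}, in both cases
\[
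|H_1\setminus H_2|\le\varepsilon|H|+\varepsilon n^{r-1}.
\]

Apply Lemma \ref{kernel} to $H_2$ to obtain the sets $K(a,b)$. For an ordered pair $(y,c)$ of distinct vertices, define
\[
A(y,c)=\{y'\ne y: c\in K(y,y')\}.
\]
Then
\begin{equation}\label{budget}
\sum_{(y,c)}|A(y,c)|\le(t-1)n(n-1).
\end{equation}
Call $(y,c)$ \emph{big} if $|A(y,c)|>M$, and \emph{small} otherwise.

Starting from a set of vertices, we may add a vertex to it by either of the following \emph{steps}:
\begin{itemize}
\item if $a$ and $b$ are present, add a vertex of $K(a,b)$;
\item if $y$ and $c$ are present and $(y,c)$ is small, add a vertex of $A(y,c)$.
\end{itemize}
A vertex is \emph{derivable} from a set if it can be added in at most three steps. The number of vertices derivable from a given triple is bounded in terms of $t$ and $M$.

Let $G$ be obtained from $H_2$ by deleting
\begin{itemize}
\item[(i)] every edge $S+a$ such that $S\in H_2(a,b)$ and $S\cap K(a,b)=\emptyset$ for some $b$;
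\item[(ii)] every edge containing a big pair;
\item[(iii)] every edge in which some vertex is derivable from three other vertices.
\end{itemize}
By Lemma \ref{kernel}, there are $O(n^{r-2})$ edges of type (i). By \eqref{budget} and \eqref{degrees}, there are at most $(tn^2/M)Ln^{r-3}\le\varepsilon n^{r-1}$ edges of type (ii). An edge of type (iii) contains one of $O(n^3)$ sets of size four. Since $r\ge5$, we may apply \eqref{degrees} to these sets, so there are $O(n^{r-2})$ such edges. Therefore
\begin{equation}\label{loss}
(1-\varepsilon)|H|\le|H_0|+|G|+3\varepsilon n^{r-1}.
\end{equation}

\begin{claim}\label{partner}
Every $(r-1)$-set $S$ with $d_G(S)\ge2$ has a vertex $p(S)\in S$ such that $p(S)\in K(y,y')$ for all distinct $y,y'\in N_G(S)$.
\end{claim}

\begin{proof}
By (i), we can colour each pair $\{y,y'\}\subseteq N_G(S)$ with a vertex of $S\cap K(y,y')$. Suppose that more than one colour is used. Then there are distinct $y,y',y''\in N_G(S)$ such that $yy'$ and $yy''$ have different colours $c$ and $c'$. Let $c''$ be the colour of $y'y''$. By (ii), all pairs in $N_G(S)\times S$ are small.

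If $c''\notin\{c,c'\}$, start from $\{y,c,c'\}$ and add in turn
\[
y'\in A(y,c),\qquad y''\in A(y,c'),\qquad c''\in K(y',y'').
\]
If $c''=c$, start from $\{y,c\}$ and add in turn
\[
y'\in A(y,c),\qquad y''\in A(y',c),\qquad c'\in K(y,y'').
\]
The case $c''=c'$ is symmetric. In each case the edge $S+y$ is of type (iii), a contradiction.
\end{proof}

\begin{claim}\label{disjoint}
Let $x,x'\in N_G(S)$ be distinct, and let $y=p(S)$. Suppose that $d_G(S-y+x)\ge2$ and that $z=p(S-y+x)$ belongs to $S$. Then
\[
N_G(S-y+x)\cap N_G(S-y+x')=\{y\}.
\]
\end{claim}

\begin{proof}
Suppose that $y'\ne y$ lies in the intersection. Then $x,x'\in N_G(S-y+y')$, so by (i) some vertex $c\in S-y+y'$ belongs to $K(x,x')$. Starting from $\{x,y\}$, we can add $x'\in A(x,y)$ and then $c$.

If $c\in S-y$, then $c$ is a vertex of $S+x$ derivable from two others. If $c=y'$, then a third step adds $z\in K(y,y')$, which lies in $S-y$. Either way the edge $S+x$ is of type (iii), a contradiction.
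\end{proof}

We now assign to each $T\in G$ a vertex $y_T\in T$, and put $\delta(T)=d_G(T-y_T)$.

\medskip
\noindent\textbf{Case 1.}\quad Some $y\in T$ has $d_G(T-y)=1$.

Let $y_T$ be such a vertex, so that $\delta(T)=1$.

\medskip
\noindent\textbf{Case 2.}\quad Every $(r-1)$-subset of $T$ has degree at least $2$ in $G$.

The map $v\mapsto p(T-v)$ from $T$ to itself has no fixed point. Since $r$ is odd, it is not an involution. So we can choose distinct $x_T,y_T,z_T\in T$ with
\[
p(T-x_T)=y_T\qquad\text{and}\qquad p(T-y_T)=z_T.
\]

For $T\in H_0$, put $\delta(T)=1$. A set $S\in\partial G$ equals $T-y_T$ for at most $d_G(S)$ edges $T\in G$. Hence, by \eqref{shadow},
\begin{equation}\label{first}
\sum_{T\in H_0\cup G}\frac1{\delta(T)}\le|H_0|+|\partial G|\le\binom n{r-1}.
\end{equation}

Next, fix an $(r-1)$-set $S$ and distinct $y,z\in S$. Consider the edges $T$ of Case 2 with
\[
(T-x_T,\,y_T,\,z_T)=(S,y,z).
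\]
For each of them, $N_G(T-y)-y$ is a subset of $A(y,z)$ of size $\delta(T)-1$. By Claim \ref{disjoint}, these subsets are pairwise disjoint. Summing over $S,y,z$ and using \eqref{budget}, we get
\begin{equation}\label{second}
\sum_{T\in H_0\cup G}(\delta(T)-1)\le\binom{n-2}{r-3}\sum_{(y,z)}|A(y,z)|\le Q(t-1)\binom n{r-1}.
\end{equation}

Write $|H_0|+|G|=g\binom n{r-1}$. The Cauchy--Schwarz inequality, together with \eqref{first} and \eqref{second}, gives $g^2\le g+Q(t-1)$. Thus
\[
g\le\frac12+\sqrt{Q(t-1)+\frac14}.
\]
Since $\varepsilon$ can be arbitrarily small, the theorem follows from \eqref{loss}.
\end{proof}

\section{The lower bound}

\begin{proof}[Proof of Theorem \ref{lower}]
We may assume that $\varepsilon$ is small, and it suffices to prove the bound with $1-4\varepsilon$ in place of $1-\varepsilon$. Choose integers $m$ and $\lambda$ with
\[
1/n\ll1/t\ll1/\lambda\ll1/m\ll\varepsilon,1/r,
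\]
and put
\[
g=(1-\varepsilon)\sqrt{Qt},\qquad k=\lceil\lambda g\rceil,\qquad D=\lambda k,\qquad m'=\lfloor m/Q\rfloor.
\]
Note that $g$, $k$ and $D$ are all $O(\sqrt t)$. In this proof $o(1)$ refers to $n\to\infty$. By the prime number theorem, we may assume that $n=mkq$ with $q$ prime, at the cost of a factor $1-o(1)$. Let
\[
V=[m]\times[k]\times\mathbb Z_q,
\]
and write $v=(\kappa(v),u(v),\phi(v))$ for $v\in V$. We call $\kappa(v)$ the \emph{class} of $v$.

\medskip
\noindent\textbf{Labels.}\quad
In every $(r-1)$-subset of $[m]$, mark one of its $Q$ ordered pairs. For an $(r-2)$-set $W\subseteq[m]$ and $i\in W$, let $\mathcal J(W,i)$ be the family of $(r-1)$-sets $W+h$ whose marked pair is $(h,i)$. These families partition the $(r-1)$-subsets of $[m]$. In each family, give distinct \emph{labels} from $[m']$ to as many members as possible.

If the marks are chosen uniformly and independently, then $|\mathcal J(W,i)|$ has distribution $\mathrm{Bin}(m-r+2,1/Q)$. So the expected number of unlabelled members of one family is $O(\sqrt m)$, and the expected total is $O_r(m^{r-3/2})$. We can therefore fix the marks and labels so that at least $(1-\varepsilon)\binom n{r-1}$ of the $(r-1)$-subsets of $V$ have $r-1$ distinct classes which form a labelled set.

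\medskip
\noindent\textbf{Blocks.}\quad
By Wilson's theorem \cite{Wilson}, for every sufficiently large $n'\equiv1\pmod{D(D-1)}$ there is a family of $D$-subsets of an $n'$-set that covers each pair exactly once. Take such an $n'$ with $n\le n'\le n+D^2$, and restrict the family to $V$. We obtain \emph{blocks} of size at most $D$ such that each pair of vertices lies in exactly one block and each vertex lies in at most $2n/D$ blocks.

Fix a linear order on $V$. Given an $(r-3)$-set $R$, split it into $(r-3)/2$ pairs of consecutive elements, and let $\mathcal B(R)$ be the set of blocks containing these pairs.

\medskip
\noindent\textbf{Configurations.}\quad
A \emph{configuration} is a tuple $(x,y,z,R)$, where $|R|=r-3$ and $T=R\cup\{x,y,z\}$ has $r$ elements, such that
\begin{itemize}
\item[(C1)] the vertices of $T-y$ have distinct classes, and these classes form a labelled set whose marked pair is $(\kappa(x),\kappa(z))$;
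\item[(C2)] no block contains three vertices of $T$;
\item[(C3)] $\phi(x)-u(x)\phi(y)\ne\phi(z)-u(z)\phi(y)$.
\end{itemize}
The \emph{label} of the configuration is the label in (C1). Conditions (C2) and (C3) exclude only $O(n^{r-1})$ tuples, so there are at least $(1-2\varepsilon)n\binom n{r-1}$ configurations.

\medskip
\noindent\textbf{The random choices.}\quad
Make all the following choices independently.
\begin{itemize}
\item For each set $\mathcal B$ of blocks, choose $\gamma(\mathcal B)\in\mathbb Z_q$ uniformly.
\item Declare each pair $(y,b)\in V\times\mathbb Z_q$ \emph{open} with probability $1/\lambda$.
\item For each $(y,b,z,j)\in V\times\mathbb Z_q\times V\times[m']$, toss a coin with success probability $\rho=\lambda g/n$.
\end{itemize}
Call $(y,b,z,j)$ a \emph{flag} if $(y,b)$ is open and the coin of $(y,b,z,j)$ succeeds. For vertices $x,y$ and an $(r-3)$-set $R$, let
\[
\beta(x,y,R)=\phi(x)-u(x)\phi(y)-\gamma(\mathcal B(R))\in\mathbb Z_q.
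\]
A configuration $(x,y,z,R)$ with label $j$ is \emph{active} if $(y,\beta(x,y,R),z,j)$ is a flag. This has probability exactly $g/n$, whatever the values of $\gamma$.

For distinct $y,y'$, let $Z(y,y')$ be the set of vertices $z$ for which there are flags $(y,b,z,j)$ and $(y',b',z,j)$ with
\begin{equation}\label{meet}
b+u\phi(y)=b'+u\phi(y')\quad\text{for some }u\in[k].
\end{equation}
For distinct $z,z'$, let $Y(z,z')$ be the set of vertices $y$ for which there are flags $(y,b,z,j)$ and $(y,b,z',j')$.

Consider an active configuration $(x,y,z,R)$ with vertex set $T$ and flag $(y,b,z,j)$. It is \emph{spoiled} if one of the following holds.
\begin{itemize}
\item[(S1)] There is a flag $(y',b',z',j')\ne(y,b,z,j)$ with $y',z'\in T$.
\item[(S2)] There are distinct $x',y'\in T$ and an $(r-3)$-set $R'\subseteq T\setminus\{x',y'\}$ such that $(x',y',R')\ne(x,y,R)$ and $(y',\beta(x',y',R'))$ is open.
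\item[(S3)] There are $x'\in T$ and an $(r-3)$-set $R'$ such that $|R'\setminus T|\le1$, $\mathcal B(R')\ne\mathcal B(R)$ and $\beta(x',y,R')=b$.
\item[(S4)] There is a vertex $y'\ne y$ such that $(y',\beta(x,y',R),z,j)$ is a flag and $|Z(y,y')|>(1-\varepsilon)t$.
\item[(S5)] There is a flag $(y,b,z',j')$ with $z'\ne z$ and $|Y(z,z')|>\varepsilon t/2$.
\end{itemize}
Let $H$ consist of the vertex sets of the active configurations that are not spoiled. By (S2), each edge of $H$ comes from exactly one such configuration.

\begin{claim}\label{free}
$H$ is $\KK$-free.
\end{claim}

\begin{proof}
Fix distinct vertices $v,v'$. Let $U$ be the union of the following sets:
\begin{itemize}
\item the block containing $v$ and $v'$;
\item the set $\{y:(u(v)-u(v'))\phi(y)=\phi(v)-\phi(v')\}$, provided that $u(v)\ne u(v')$;
\item the set $Z(v,v')$, provided that its size is at most $(1-\varepsilon)t$;
\item the set $Y(v,v')$, provided that its size is at most $\varepsilon t/2$.
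\end{itemize}
Since $q$ is a prime greater than $k$, the second set has $mk$ elements. Hence
\[
|U|\le D+mk+(1-\varepsilon/2)t<t.
\]
So it suffices to show that every $S\in H(v,v')$ meets $U$. Let $(x,y,z,R)$ and $(x',y',z',R')$ be the configurations of the edges $T=S+v$ and $T'=S+v'$.

\medskip
\noindent\textbf{Case 1.}\quad $\{y,z\}\subseteq S$ or $\{y',z'\}\subseteq S$.

Since (S1) fails for both configurations, they have the same flag $(y,b,z,j)$. In particular, $y'=y$ and $z'=z$ both lie in $S$.

\smallskip
\noindent\textbf{Subcase 1.1.}\quad $v=x$ and $v'=x'$.

Then $R=R'$. Let $W$ be the set of classes of $R+z$. The sets $W+\kappa(x)$ and $W+\kappa(x')$ belong to $\mathcal J(W,\kappa(z))$ and have the same label, so $\kappa(v)=\kappa(v')$. Also, $\beta(x,y,R)=\beta(x',y,R)$ gives
\[
(u(v)-u(v'))\phi(y)=\phi(v)-\phi(v').
\]
As $v\ne v'$, this forces $u(v)\ne u(v')$. Thus $y\in S\cap U$.

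\smallskip
\noindent\textbf{Subcase 1.2.}\quad $v\in R$ or $v'\in R'$.

By symmetry, assume that $v'\in R'$. Then $x'\in T$, $|R'\setminus T|\le1$ and $\beta(x',y,R')=b$. Since (S3) fails for $T$, we have $\mathcal B(R')=\mathcal B(R)$.

Let $c\in S$ be the vertex paired with $v'$ in $R'$, and let $B$ be the block containing $v'$ and $c$. By (C2) for $T'$, we have $B\cap S=\{c\}$. On the other hand, $B\in\mathcal B(R)$ contains two vertices of $T$, so $v\in B$. Thus $B$ is the block containing $v$ and $v'$, and $c\in S\cap U$.

\medskip
\noindent\textbf{Case 2.}\quad $v\in\{y,z\}$ and $v'\in\{y',z'\}$.

\smallskip
\noindent\textbf{Subcase 2.1.}\quad $v=z$ or $v'=z'$.

By symmetry, assume that $v=z$. Then $S=R\cup\{x,y\}\subseteq T'$, and $(y,\beta(x,y,R))$ is open. Since (S2) fails for $T'$, we have $(x',y',R')=(x,y,R)$, and so $v'=z'$. Hence $y\in Y(v,v')$. Since (S5) fails for $T$, we have $|Y(v,v')|\le\varepsilon t/2$. Thus $y\in S\cap U$.

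\smallskip
\noindent\textbf{Subcase 2.2.}\quad $v=y$ and $v'=y'$.

By (C1), we have $(x,z,R)=(x',z',R')$, and the two labels are equal. The values $b=\beta(x,y,R)$ and $b'=\beta(x,y',R)$ satisfy \eqref{meet} with $u=u(x)$. Hence $z\in Z(v,v')$. Since (S4) fails for $T$, we have $|Z(v,v')|\le(1-\varepsilon)t$. Thus $z\in S\cap U$.
\end{proof}

\begin{claim}\label{survive}
Conditionally on being active, a configuration is spoiled with probability at most $\varepsilon$.
\end{claim}

\begin{proof}
Fix a configuration $(x,y,z,R)$ with vertex set $T$ and label $j$, and condition on its being active. The values of $\gamma$ remain independent and uniform. Given these values, put $b=\beta(x,y,R)$. The conditioning then says only that $(y,b)$ is open and that the coin of $(y,b,z,j)$ succeeds. All other choices keep their original distribution. We bound the five events in turn.

\smallskip
\noindent\textbf{(S1).}\quad
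There are at most $r^2qm$ candidates $(y',b',z',j')$. At most $rm$ of them have $(y',b')=(y,b)$, and each of these is a flag with probability $\rho$. Each of the others is a flag with probability $g/n$. So (S1) has probability at most
\[
r^2g/k+rm\rho\le r^2/\lambda+o(1).
\]

\noindent\textbf{(S2).}\quad
There are at most $r^3$ candidates $(x',y',R')$. We first check that $(y',\beta(x',y',R'))=(y,b)$ has probability at most $1/q$ for each of them. This is clear if $y'\ne y$ or $\mathcal B(R')\ne\mathcal B(R)$. In the remaining case (C2) gives $R'=R$, so $x'=z$, and equality is excluded by (C3). Every pair other than $(y,b)$ is open with probability $1/\lambda$. So (S2) has probability at most $r^3/\lambda+o(1)$.

\smallskip
\noindent\textbf{(S3).}\quad
If $|R'\setminus T|\le1$, then $\mathcal B(R')$ consists of blocks through pairs of $T$ and at most one further block through a vertex of $T$. There are $O_r(n/D)$ such sets of blocks. For each one other than $\mathcal B(R)$, and each $x'\in T$, the equation $\beta(x',y,R')=b$ holds with probability $1/q$. So (S3) has probability
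\[
O_r\big(n/(Dq)\big)=O_r(m/\lambda).
\]

\noindent\textbf{(S4).}\quad
By Lemma \ref{chernoff} and a union bound, the following holds with probability $1-o(1)$. For all $y'\ne y$ and $u\in[k]$, there are at most $(1+\varepsilon/2)q/\lambda^2$ values $b_0\in\mathbb Z_q$ such that both
\[
(y,b_0)\qquad\text{and}\qquad\big(y',\,b_0+u\phi(y)-u\phi(y')\big)
\]
are open. Fix the values of $\gamma$, and fix a set of open pairs with this property.

For a given $y'\ne y$, the tuple $(y',\beta(x,y',R),z,j)$ is a flag with probability at most $\rho$. The events $z'\in Z(y,y')$ for $z'\ne z$ depend on disjoint sets of coins. So they are independent of each other and of the previous event. The sum of their probabilities is at most
\[
n\cdot m'\cdot k\cdot\Big(1+\frac\varepsilon2\Big)\frac q{\lambda^2}\cdot\rho^2
=\Big(1+\frac\varepsilon2\Big)\frac{m'}m\,g^2
\le\Big(1-\frac\varepsilon2\Big)(1-\varepsilon)t.
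\]
By Lemma \ref{chernoff}, more than $(1-\varepsilon)t-1$ of them occur with probability $e^{-\Omega_\varepsilon(t)}$. Summing over $y'$, we find that (S4) has probability at most
\[
\lambda g\,e^{-\Omega_\varepsilon(t)}+o(1).
\]

\noindent\textbf{(S5).}\quad
For given $z'\ne z$ and $j'$, the tuple $(y,b,z',j')$ is a flag with probability $\rho$. The events $y'\in Y(z,z')$ for $y'\ne y$ are independent of each other and of this event. The sum of their probabilities is at most
\[
n\cdot\frac q\lambda\cdot(m\rho)^2=\frac{m\lambda g^2}k\le mg\le\frac{\varepsilon t}8.
\]
By Lemma \ref{chernoff}, more than $\varepsilon t/2-1$ of them occur with probability $e^{-\Omega_\varepsilon(t)}$. Summing over $z'$ and $j'$, we find that (S5) has probability at most $m\lambda g\,e^{-\Omega_\varepsilon(t)}$.

\smallskip
By the choice of the constants, the five bounds add up to less than $\varepsilon$.
\end{proof}

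By Claim \ref{survive},
\[
\mathbb E|H|\ge(1-2\varepsilon)n\binom n{r-1}\cdot\frac gn\cdot(1-\varepsilon)
=(1-2\varepsilon)(1-\varepsilon)^2\sqrt{Qt}\,\binom n{r-1}.
\]
Some outcome has at least this many edges, and it is $\KK$-free by Claim \ref{free}. Since $(1-2\varepsilon)(1-\varepsilon)^2>1-4\varepsilon$, the factor $1-o(1)$ lost in the choice of $q$ is absorbed, and the theorem follows.
\end{proof}

\end{document}
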